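\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}

\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\g{\mathfrak{g}}\def\fsl{\mathfrak{sl}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\la{\lambda}\def\ep{\epsilon}
\def\ot{\otimes}\def\ov{\overline}\def\lb{\langle}\def\rb{\rangle}
\def\LL{\mathcal{L}}\def\ZZ{\mathcal{Z}}\def\OO{\mathcal{O}}\def\AA{\mathcal{A}}
\def\sca{\mathsf{s}}\def\bu{\mathbf{u}}\def\bv{\mathbf{v}}\def\ff{\mathbf{f}}
\DeclareMathOperator{\ADO}{ADO}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rot}{rot}\DeclareMathOperator{\wri}{wr}

\begin{document}

\title{Newton polygons and genus bounds for ADO invariants}
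\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every simple Lie algebra, L\'opez Neumann and van der Veen bounded the degree of the ADO polynomial of a link in terms of its Seifert genus. We show that their inequality is the endpoint of a stronger one: at a prime $p$ dividing the order of $q^2$, the Newton polygon of the ADO polynomial lies above a polygon read from any Seifert matrix modulo $p$. We also prove a genus bound for every coefficient of the Taylor expansion in $q^2$ whose constant term is the ADO polynomial. For $\fsl_2$, the first bound is optimal at every odd prime order and the second at every odd prime power order.
\end{abstract}

\maketitle

\section{Introduction}

The unrolled restricted quantum group of a simple Lie algebra $\g$ at a root of unity produces a link polynomial with one variable for each simple root. For $\g=\fsl_2$ this is the invariant of Akutsu, Deguchi and Ohtsuki (ADO) \cite{ADO}. L\'opez Neumann and van der Veen \cite{LNV1,LNV2} proved that its degrees bound the Seifert genus from below. Similar bounds now exist for Lie superalgebras \cite{GLN}, and in types ADE the top coefficient is known to be multiplicative under Murasugi sum and to be a power of $q$ on fibred links \cite{LNV3}.

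These bounds matter most when the Alexander polynomial fails to detect the genus. We show that in this case the coefficients of high degree must be divisible by high powers of a prime, at a rate that is governed by the Seifert form.

To state the results, let $\g$ have rank $n$ and positive roots $\Phi^+$, and write $\be=\sum\be_i\al_i$. Put $d_\be=(\be,\be)/2$, with $d_\be=1$ for short roots. Let $Q=q^2$. A root of unity $\zeta$ of order $\ell$ is \emph{admissible} if $\ell=1$ or $\ell>\max d_\be$, which is no condition when $\g$ is simply-laced. Let $\ell_\be$ be the order of $\zeta^{d_\be}$ and set
$$\be^*=\ell_\be\be,\qquad R_i(\zeta)=\sum_{\be\in\Phi^+}(\ell_\be-1)\be_i,\qquad \theta_i(\zeta)=\max_{\be\in\Phi^+}\ell_\be\be_i .$$
For admissible $\zeta\neq1$, we write $\ADO_\zeta(L)$ for the invariant $\ADO'_{\g,r}(L)$ of \cite{LNV2} at $q^2=\zeta$, and we put $\ADO_1(L)=1$. Suppose $L$ has $s$ components and bounds a connected Seifert surface $S$ of genus $g$, and let $b=2g+s-1$. The main theorem of \cite{LNV2} is
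\begin{equation}\label{eq:LNV}
\deg_{t_i}\ADO_\zeta(L)\le b\,R_i(\zeta),
\end{equation}
where the degree is the largest exponent minus the smallest.

Let $V$ be a Seifert matrix of $S$ and $\Bbbk$ a field. Over $\Bbbk[[T]]$ the matrix $V-TV^{t}$ has a Smith normal form $\operatorname{diag}(T^{m_1},\dots,T^{m_b})$, with $\infty\ge m_1\ge\dots\ge m_b\ge0$ and $T^\infty=0$. We call the $m_j$ the \emph{exponents} of $S$ over $\Bbbk$. The number of nonzero exponents is the corank of $V$. If the Alexander polynomial $\Delta_L$ is nonzero over $\Bbbk$, then
\begin{equation}\label{eq:sum}
m_1+\dots+m_b=\tfrac12(b-\deg\Delta_L),
\end{equation}
with the degree taken over $\Bbbk$. So the exponents partition the amount by which $\Delta_L$ misses the genus of $S$.

\begin{Theorem}\label{thm:Newton}
Let $\xi$ be admissible and let $p$ be a prime dividing its order. Let $\zeta$ be the prime-to-$p$ component of $\xi$, assumed admissible, and let $v$ be a valuation of $\Q(\xi)$ above $p$ with $v(\xi-\zeta)=1$. Let $m_1,\dots,m_b$ be the exponents over $\F_p$ of a connected Seifert surface of a link $L$. Then every nonzero term $c\,t_1^{e_1}\cdots t_n^{e_n}$ of $\ADO_\xi(L)$ has $c\in\Z[\xi]$ and satisfies
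$$|e_i|\le \tfrac12\,bR_i(\xi)-\bigl(R_i(\xi)-R_i(\zeta)\bigr)\sum_{j=1}^b\min(m_j,M)+2M\theta_i(\zeta)\,v(c)$$
for every $i$ and every integer $M\ge0$.
\end{Theorem}

The case $M=0$ gives \eqref{eq:LNV}. Taken together, the inequalities say that the points $(\frac12bR_i(\xi)-|e_i|,\,v(c))$ lie on or above a convex polygon with one side for each finite nonzero exponent. That side has width $(R_i(\xi)-R_i(\zeta))m_j$ and slope $-1/(2\theta_i(\zeta)m_j)$.

Here are two consequences when $\xi$ has prime power order, so that $\zeta=1$. Write $R_i=R_i(\xi)$ and $\theta_i=\theta_i(1)$. First, if $V$ has corank $\nu$ modulo $p$, then every term with $|e_i|=\frac12bR_i$ has $v(c)\ge\nu R_i/(2\theta_i)$. Second, if $\Delta_L$ modulo $p$ is nonzero of degree $\delta$, then the choices $M=0$ and $M=(b-\delta)/2$ give
$$2|e_i|\le \delta R_i+\min\{R_i,\,2\theta_iv(c)\}\,(2g+s-1-\delta).$$
The bound \eqref{eq:LNV} is what remains when the minimum is replaced by $R_i$.

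The form of Theorem \ref{thm:Newton} recalls Mazur's comparison of Newton and Hodge polygons \cite{Ma}. In quantum topology, Cochran and Melvin \cite{CM} bounded the valuations of 3-manifold invariants in terms of Betti numbers. Garoufalidis and Teichner \cite{GT} used the 2-loop polynomial to exclude certain Seifert matrices.

Our second theorem lets $q$ move away from the root of unity. Put $t^\ga=\prod t_i^{\ga_i}$ and $D_\zeta=\prod_{\be\in\Phi^+}\Delta_L(t^{\be^*})$, with $\Delta_L$ in Conway's normalization. For a rational function, $\deg_{t_i}$ denotes the sum of its pole orders at $t_i=0$ and $t_i=\infty$.

\begin{Theorem}\label{thm:orders}
Let $\zeta$ be admissible. For links with $\Delta_L\neq0$ there are isotopy invariants
$$\ADO^{(k)}_\zeta(L)\in D_\zeta^{-2k}\,\Z[\zeta][t_1^{\pm1/2},\dots,t_n^{\pm1/2}],\qquad k\ge0,$$
with $\ADO^{(0)}_\zeta=\ADO_\zeta$ and with the following properties.
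\begin{enumerate}
\item[(a)] Let $J_K(\la)$ be the quantum invariant of a knot $K$ colored by the simple module of dominant weight $\la$, normalized to be $1$ on the unknot. At $t_i=Q^{(\la,\al_i)}$,
$$J_K(\la)=D_\zeta^{-1}\sum_{k\ge0}\ADO^{(k)}_\zeta(K)\,(Q-\zeta)^k\quad\text{in }\C[[Q-\zeta]].$$
\item[(b)] Let $m_1$ be the largest exponent over $\Q$ of a connected Seifert surface of $L$. The pole orders of $\ADO_\zeta^{(k)}(L)$ at $t_i=0$ and $t_i=\infty$ are at most $\frac12bR_i(\zeta)+2km_1\theta_i(\zeta)$. In particular,
$$\deg_{t_i}\ADO^{(k)}_\zeta(L)\le(2g+s-1)R_i(\zeta)+2k\,\theta_i(\zeta)\,(2g+s-1-\deg\Delta_L).$$
\end{enumerate}
\end{Theorem}

The point of the theorem is part (b), whose case $k=0$ is again \eqref{eq:LNV}. Expansions as in (a) have a long history. At $\zeta=1$ this is the loop expansion \cite{Ro,GKr}. There, genus bounds were proved by Ohtsuki \cite{O2} for the 2-loop polynomial and by Bar-Natan and van der Veen \cite{BV} for $\fsl_2$; see also \cite{Ya}. At other roots of unity, the leading term for $\fsl_2$ was found by Willetts \cite{Wi} and the whole expansion by Garoufalidis and Wheeler \cite{GW}. Fang and Zhou \cite{FZ} treated knots in type $A$, with a denominator exponent that depends on a braid presentation in place of $2k$.

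\begin{Theorem}\label{thm:sharp}
Let $\g=\fsl_2$ and $g\ge1$.
\begin{enumerate}
\item[(a)] Let $m_1,\dots,m_\nu$ be positive integers with sum at most $g$. There is a knot with a Seifert surface of genus $g$ such that, for every $\xi$ of odd prime order $p$, these are the nonzero exponents over $\F_p$, and for every $M$ some term gives equality in Theorem \ref{thm:Newton}.
\item[(b)] There is a knot of genus $g$ with $\Delta_K=1$ for which the last inequality of Theorem \ref{thm:orders} is an equality for every $k$ and every $\zeta$ of odd prime power order.
\end{enumerate}
\end{Theorem}

By \eqref{eq:sum}, part (a) covers all the lists of exponents that can occur for knots. The Conway knot gives equality for every $M$ when $\g=\fsl_3$ and $\xi=-1$. We do not claim that the constants are optimal for every $\g$ and every root of unity. Nor do we settle whether the ADO invariants, taken all together, detect the genus.

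The paper is organized as follows. Section \ref{sec:Verma} describes the braiding of Verma modules over $\Z[Q^{\pm1}]$. Section \ref{sec:traces} computes traces near a root of unity, treating the braiding as a substitution composed with differential operators. This point of view is that of \cite{Ro,FZ}; what we add is a precise count of the orders and poles. Section \ref{sec:links} applies the count to Seifert surfaces and proves Theorems \ref{thm:orders} and \ref{thm:Newton}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

\begin{Notation}
We use the conventions of \cite{LNV2}. In particular $F_i$ acts on a tensor product by $F_i\ot1+K_i^{-1}\ot F_i$, and tangles are read upwards. We put $\rho=\frac12\sum\be$, $R=\sum(\be^*-\be)$, $t_i=q^{2(\la,\al_i)}$ and $T_i=t_i^{-1}$. The unrolled restricted quantum group has pivot $K_{-R}$, and its Verma module $V_\la$ has twist $q^{(\la,\la-R)}$. The invariant $\ADO_\zeta(L)$ is the scalar by which $L$, cut open and colored by $V_\la$, acts on $V_\la$, corrected for the writhe by the twist. We take its isotopy invariance from \cite{LNV2,GP,Ru}. No coprimality with the determinant of the Cartan matrix is needed.
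\end{Notation}

\section{Verma modules and their braiding}\label{sec:Verma}

In this section we construct a braided bialgebra $B$ over $\Z[Q^{\pm1}]$ that models all Verma modules at once. The basic reference is \cite{Lu}.

\subsection{PBW basis}
Let $\ff$ be the $\Q(q)$-subalgebra of $U_q(\g)$ generated by the $F_i$, graded by $|F_i|=\al_i$, with Lusztig's twisted coproduct $r$. Fix root vectors $F_\be$. The ordered products $F^{(a)}$ of their divided powers are a basis of Lusztig's form over $\AA=\Z[q^{\pm1}]$. This basis is orthogonal for Lusztig's pairing. Up to powers of $q$, its dual basis consists of the ordered monomials $x^a$ in the elements $x_\be=(1-Q^{-d_\be})F_\be$ \cite[1.4, 38.2, 41.1]{Lu}. The pairing makes the product adjoint to $r$, so the $\AA$-span $B'$ of the $x^a$ is closed under both.

We twist these operations to remove odd powers of $q$. Define a bilinear form by letting $\lb\al_i,\al_j\rb$ be $(\al_i,\al_j)$, $d_{\al_i}$ or $0$ according as $i<j$, $i=j$ or $i>j$. Its symmetrization is $(-,-)$. Multiply each product $ab$ by $q^{\lb|a|,|b|\rb}$. Divide each term $a\ot b$ of the coproduct by the same factor, and call the new coproduct $\Delta$. It is an algebra map for the braided product
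$$(a\ot b)(a'\ot b')=Q^{\lb|b|,|a'|\rb}aa'\ot bb'.$$
Products are twisted from now on, unless we say otherwise.

The twisted algebra is the Nichols algebra of a braiding defined over $\Q(Q)$. Hence $q\mapsto-q$ extends to an involution $\sigma$ that fixes the $F_i$ and respects both operations. It preserves $B'$, because membership in $B'$ means that all iterated coproducts have coefficients in $\AA$ on tensor products of powers of the $x_{\al_i}$. Each non-simple root vector is proportional to a braided commutator of two root vectors \cite[Theorem 4.2]{BKM}. By induction $\sigma(x_\be)=ux_\be$ for a unit $u$ of $\AA$, and $\sigma^2=1$ forces $u=\pm1$. When $u=-1$ we replace $x_\be$ by $qx_\be$. The fixed part $B$ of $B'$ is then a braided bialgebra, free over $\Z[Q^{\pm1}]$ on the ordered monomials $x^a$.

\subsection{Central elements}
Let $\zeta$ be admissible. The number $\lb\al_i,\al_j\rb$ is divisible by $d_{\al_i}$ and by $d_{\al_j}$, and $d_{\al_i}\be_i$ is divisible by $d_\be$. Hence, for $\ga$ in the root lattice,
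\begin{equation}\label{eq:trivial}
\zeta^{\lb\be^*,\ga\rb}=\zeta^{\lb\ga,\be^*\rb}=\zeta^{(\rho,\be^*)}=1 .
\end{equation}

\begin{lemma}\label{lem:center}
At $Q=\zeta$ the elements $Y_\be=x_\be^{\ell_\be}$ are central in $B$. They generate a polynomial algebra $Z$ with $\Delta Z\subset Z\ot Z$, and $Z\ot Z$ is central in $B\ot B$.
\end{lemma}

\begin{proof}
Specialize $q$ to a square root of $\zeta$. Let $I$ be the kernel of the quantum Frobenius homomorphism on the specialized Lusztig form \cite[Theorem 35.1.7]{Lu}, with $I=0$ if $\zeta=1$. That homomorphism commutes with the braid group action \cite[41.1.9]{Lu}. So $I$ is spanned by the $F^{(a)}$ in which some $a_\be$ is not divisible by $\ell_\be$. Its annihilator $Z$ is spanned by the ordered monomials in the $Y_\be$, and it is a subcoalgebra because $I$ is an ideal.

Let $\varpi$ be the quotient map by $I$ and put $\Psi(a\ot b)=q^{(|a|,|b|)}b\ot a$. Since $q^{2(\be^*,\ga)}=1$, both $(\varpi\ot1)r$ and $\Psi(1\ot\varpi)r$ are algebra maps for the untwisted structure. They agree on the generators $F_i^{(k)}$, so they are equal. Dually, $Y_\be a=q^{(\be^*,|a|)}aY_\be$ for the untwisted product. After twisting the factor becomes $\zeta^{\lb\be^*,|a|\rb}=1$. The last assertion follows from \eqref{eq:trivial}.
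\end{proof}

Let $\ov B$ be the quotient of $B$ at $Q=\zeta$ by the $Y_\be$. For $\zeta\ne1$ its complexification is, up to the twist, the negative part of the restricted quantum group.

\subsection{The braiding}
For $\chi=(\chi_1,\dots,\chi_n)$, the \emph{scaling} $\sca_\chi$ multiplies the elements of degree $\ga$ by $\chi^\ga$. Thus $\sca_0$ is the projection onto degree zero. Define operators on $B\ot B$ by
$$U_1(a\ot b)=\Delta(a)(1\ot b),\qquad U_2(a\ot b)=\Delta(a)(b\ot1),\qquad C=U_2\,(1\ot\sca_T)\,U_1^{-1}.$$
The operator $U_1$ is unitriangular with respect to the degree of the first factor. So is $U_2$, up to a flip and powers of $Q$. Hence both are invertible over $\Z[Q^{\pm1}]$. The operator $C$ is a version of the $R$-matrix of Garoufalidis and Kashaev \cite{GKa}.

\begin{lemma}\label{lem:braiding}
Let $v_0$ be the highest weight vector of $V_\la$, or of the Verma module of weight $\la$ at generic $q$. Put $\varsigma(\ga,\ga')=\lb\ga,\ga'\rb-(\la,\ga')$ and $\iota(a\ot b)=q^{\varsigma(|a|,|b|)}av_0\ot bv_0$. Then the braiding $c$ satisfies $c\,\iota=q^{(\la,\la)}\iota\, C$.
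\end{lemma}

\begin{proof}
The definitions give $\iota(\Delta(F_i)u)=q^{\lb\al_i,|u|\rb}F_i\,\iota(u)$. Since $c$ commutes with $F_i$ and preserves weights, $\iota^{-1}c\iota$ commutes with left multiplication by every $\Delta(a)$. As $v_0$ is a highest weight vector, $c(v_0\ot bv_0)=q^{(\la,\la-|b|)}bv_0\ot v_0$. So $\iota^{-1}c\iota$ sends $1\ot b$ to $q^{(\la,\la)}T^{|b|}b\ot1$. These two facts determine it on the image of $U_1$.
\end{proof}

\section{Traces near a root of unity}\label{sec:traces}

Fix an admissible $\zeta$ and a finite set $E$, and write $h=Q-\zeta=\ep^2$. The goal of this section is Proposition \ref{prop:trace}.

\subsection{Semiclassical operators}
Divide each exponent of $x_\be$ by $\ell_\be$, with remainder. This identifies the module $B^{\ot E}$ with the polynomials in commuting variables $Y=(Y_{e,\be})$ with values in $\ov B_E$, the span of the monomials whose exponents are all less than the corresponding $\ell_\be$. At $h=0$ the variables act as the central elements of Lemma \ref{lem:center}. For a complex point $y$, put
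$$W=(Y-y)/\ep,\qquad \LL_y=\C[[\ep]][W]\ot\ov B_E.$$

\begin{lemma}\label{lem:lattice}
For $|E|\le2$, the lattice $\LL_y$ is the $\C[[\ep]]$-algebra generated by $B^{\ot E}$ and the elements $W_j=(x_j^{\ell_j}-y_j)/\ep$, where $j=(e,\be)$.
\end{lemma}

\begin{proof}
The lattice is spanned by the ordered products $\prod_j x_j^{a_j}W_j^{a'_j}$. By Lemma \ref{lem:center}, the commutators $[W_j,B^{\ot E}]$ and $[W_j,W_{j'}]$ lie in the $\C[[\ep]]$-span of $B^{\ot E}$. So in any product of generators the $W_j$ can be moved freely, modulo products with fewer $W$'s. The lemma follows from the PBW basis, by induction on the number of $W$'s.
\end{proof}

Let $P$ be a ring of polynomials or Laurent polynomials over $\Z$ in some parameters. Let $X$ be a degree-preserving operator on $B^{\ot E}$ with entries in $P[Q^{\pm1}]$. We call $X$ \emph{semiclassical at $\zeta$} if
\begin{itemize}
\item at $h=0$ it restricts to an algebra endomorphism $\phi$ of $Z^{\ot E}$;
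\item $X(\LL_{\phi(y)})\subset\LL_y$ for all complex values of $y$ and of the parameters.
\end{itemize}
Here $\phi(y)$ is the value at $y$ of the polynomials $\phi(Y_j)$. This property is preserved by compositions, tensor products and permutations of the factors. The \emph{linear part} of $X$ consists of the matrices $A_\be$ whose $(e,e')$ entry is the coefficient of $Y_{e',\be}$ in $\phi(Y_{e,\be})$.

We need one more kind of operator. For a parameter $\eta$ and an integer $M\ge0$, the \emph{shear} acts on the PBW basis of $B\ot B$, on each root separately, by
$$x_\be^a\ot x_\be^{a'}\longmapsto\sum_j\binom aj_{\!Q^{d_\be}}(\eta T^{M\be})^j\,x_\be^{a-j}\ot x_\be^{a'+j}.$$

\begin{lemma}\label{lem:semiclassical}
Scalings, shears and the operators $U_1^{\pm1}$, $U_2^{\pm1}$, $C^{\pm1}$ are semiclassical at every admissible $\zeta$. With $Y'=Y_\be\ot1$, $Y''=1\ot Y_\be$ and $\tau=T^{\be^*}$, the linear parts are
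\begin{align*}
C:&\quad Y'\mapsto(1-\tau)Y'+Y'',\quad Y''\mapsto\tau Y';\\
\text{shear}:&\quad Y'\mapsto Y'+\eta^{\ell_\be}\tau^MY'',\quad Y''\mapsto Y''.
\end{align*}
\end{lemma}

\begin{proof}
This is immediate for scalings. Let $U$ be $U_1$ or $U_2$. By Lemma \ref{lem:center} it restricts at $h=0$ to an automorphism $\phi$ of $Z\ot Z$. Write $\phi(y)=(y',y'')$, so that $\LL_{\phi(y)}=\LL_{y'}\ot\LL_{y''}$. Modulo $h$, the element $\Delta(x_\be^{\ell_\be})-y'_\be$ is a polynomial in $Y$ that vanishes at $y$, so it lies in $\ep\LL_y$. Lemma \ref{lem:lattice} now gives $\Delta(\LL_{y'})\subset\LL_y$, and then $U(\LL_{\phi(y)})\subset\LL_y$.

To get equality, restrict to degrees of height at most $N$. There $\LL_y$ contains the $\C[[\ep]]$-span of $B\ot B$ with a finite colength that does not depend on $y$. Since $U$ is an automorphism of that span, the inclusion is an equality. So $U^{-1}$ is semiclassical, and so are $C^{\pm1}$.

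For $\eta\neq0$ a shear is a tensor product, over the roots, of the rank one operators $U_1$ conjugated by scalings. For $\eta=0$ it is the identity. Finally, the linear parts follow from $\Delta Y_\be=Y'+Y''$ modulo nonlinear terms.
\end{proof}

\subsection{The trace formula}
Let $X$ be semiclassical at $\zeta$. Let $X_z$ be $X$ followed by the scaling $\sca_{(z,\dots,z)}$ on every factor, and let $A_\be(z)$ be its linear part. Put
$$\ZZ(z)=\Tr X_z\in P[Q^{\pm1}][[z]],\qquad G_\be=(1-A_\be(z))^{-1},\qquad \delta_\zeta=\prod_{\be\in\Phi^+}\det(1-A_\be(z)).$$

\begin{proposition}\label{prop:trace}
We have $\delta_\zeta\,\ZZ(z)=\sum_{k\ge0}N_kh^k$, where $N_0$ is the trace of the operator $\ov X_z$ induced on $\ov B^{\ot E}$. Each $N_k$ is a finite $P[\zeta,z]$-linear combination of products of entries of the $G_\be$. If such a product has $n_\be$ factors from $G_\be$, then
$$n_\be\le2k\quad\text{for all }\be,\qquad\sum_\be n_\be\,\be^*_i\le2k\,\theta_i(\zeta)\quad\text{for all }i.$$
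\end{proposition}

\begin{proof}
Let $\phi$ now denote the substitution of $X_z$.

\emph{Step 1: orders.} For a polynomial $f$ and $u\in\ov B_E$, Taylor's formula gives
$$X_z(fu)=\sum_a\frac{\phi(\partial^af)}{a!}\,c_au,\qquad c_au=\sum_{a'\le a}\binom a{a'}(-\phi(Y))^{a-a'}X_z(Y^{a'}u).$$
The $c_a$ are matrices over $P[\zeta,z,Q^{\pm1},Y]$. The vector $c_a(y)u$ is the value of $X_z((Y-\phi(y))^au)$ at $Y=y$. As $(Y-\phi(y))^au\in\ep^{|a|}\LL_{\phi(y)}$, this value is divisible by $\ep^{|a|}$. This holds for all $y$ and all values of the parameters, so
\begin{equation}\label{eq:order}
c_a\ \text{is divisible by}\ h^{\lceil|a|/2\rceil}.
\end{equation}
In particular only $c_0$ survives at $h=0$, and $\ov X_z$ is well defined.

\emph{Step 2: a fixed point formula.} Write $Y_\ga=(Y_{e,\ga})_{e\in E}$. By homogeneity $\phi(Y_\ga)=A_\ga(z)Y_\ga+\psi_\ga(Y)$, where each monomial of $\psi_\ga$ is a product of $j\ge2$ variables whose roots satisfy $\ga_1^*+\dots+\ga_j^*=\ga^*$. So, for new variables $w$, the equation $Y=\phi(Y)+w$ has a unique solution $Y(w)$. It is computed by increasing height of $\ga^*$ from
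\begin{equation}\label{eq:tree}
Y_\ga=G_\ga\,(w_\ga+\psi_\ga(Y)).
\end{equation}
We claim that for every polynomial $c$,
$$\Tr\bigl(f\mapsto c(Y)f(\phi(Y)+w)\bigr)=c(Y(w))/\delta_\zeta .$$
This is a form of MacMahon's master theorem. For one variable and $c=Y^j$ it is the identity $\sum_N\binom NjA^{N-j}w^j=w^j/(1-A)^{j+1}$. This gives the claim for diagonal linear $\phi$, and then for all linear $\phi$ by conjugation invariance and density. In general, take first the partial trace over a block $Y_\ga$ of maximal height, treating the other variables as scalars. By the linear case, this substitutes \eqref{eq:tree} into $c$ and divides by $\det(1-A_\ga(z))$. Induction on the number of blocks proves the claim. Extracting the coefficients of $w^a$, we obtain
\begin{equation}\label{eq:trace}
\delta_\zeta\,\ZZ(z)=\sum_a\,[w^a]\,(\operatorname{tr}c_a)(Y(w)).
\end{equation}

\emph{Step 3: poles.} Write $\theta_i=\theta_i(\zeta)$. We claim that a term of $Y_\ga(w)$ of degree $l$ in $w$ satisfies
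$$n_\be\le l,\qquad\sum_\be n_\be\be_i^*\le(l-1)\theta_i+\ga^*_i .$$
The first bound follows from \eqref{eq:tree} by induction, since $G_\ga$ does not occur in $\psi_\ga(Y(w))$. The second is clear for $G_\ga w_\ga$. For a term that comes from a monomial of $\psi_\ga$ with $j\ge2$ factors, induction bounds the sum by
$$\ga_i^*+(l-j)\theta_i+\ga_i^*\le(l-1)\theta_i+\ga_i^*.$$
So the terms of degree $l$ in any polynomial in $Y(w)$ have $n_\be\le l$ and $\sum n_\be\be_i^*\le l\theta_i$. By \eqref{eq:order}, only $l=|a|\le2k$ contributes to the coefficient of $h^k$ in \eqref{eq:trace}. For $k=0$ that coefficient is $\operatorname{tr}c_0(0)=\Tr\ov X_z$.
\end{proof}

From now on $N_k$, $G_\be$ and $\delta_\zeta$ are evaluated at $z=1$. We write $N_k^\zeta$ when two roots of unity are involved.

\begin{lemma}\label{lem:compare}
Let $X$ be semiclassical at $\zeta$ and at $\xi$. In any commutative $P[\zeta,\xi,Q^{\pm1}]$-algebra in which $Q-\zeta$ and $Q-\xi$ are nilpotent and $\delta_\zeta,\delta_\xi$ are invertible,
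$$\delta_\zeta^{-1}\sum_kN^\zeta_k\,(Q-\zeta)^k=\delta_\xi^{-1}\sum_kN^\xi_k\,(Q-\xi)^k.$$
\end{lemma}

\begin{proof}
Before setting $z=1$, both sides are finite sums equal to the image of $\ZZ(z)$. Clearing denominators gives an identity of polynomials in $z$, which we evaluate at $z=1$.
\end{proof}

\section{Link invariants and genus bounds}\label{sec:links}

We now write the ADO invariant as a trace. For a diagram that follows a Seifert surface, the operator is polynomial in the $T_i$ and its linear part is a Seifert presentation.

\subsection{The state sum}
Take a diagram of $L$ cut open to a $(1,1)$-tangle, with the two ends and all crossings pointing upwards. Identify the ends to a base point $*$. Call the crossings, caps, cups and $*$ the vertices, and let $E$ be the set of edges between them. We assign
\begin{itemize}
\item $C$ to each positive crossing and $C^{-1}$ to each negative one;
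\item the scaling by $Q^{-(\rho,\ga)}$ to each cap oriented to the right, and its inverse to each cup oriented to the right;
\item the identity to the other caps and cups, and $\sca_0$ to $*$.
\end{itemize}
Each operator maps the factors of the incoming edges to those of the outgoing edges. Their tensor product is an operator $X$ on $B^{\ot E}$, semiclassical at every admissible root of unity. Let $\wri$ be the writhe. Let $\rot$ be the clockwise rotation number, that is, the number of caps minus the number of cups oriented to the right. Put $\kappa=\wri-\rot$.

\begin{proposition}\label{prop:state}
For admissible $\zeta$ we have $\ADO_\zeta(L)=t^{\kappa R/2}\Tr\ov X$. If $L$ is a knot and $t_i=Q^{(\la,\al_i)}$ with $\la$ dominant, then $\ZZ(z)$ is a polynomial in $z$ and $J_L(\la)=t^{-\kappa\rho}\ZZ(1)$.
\end{proposition}

\begin{proof}
The first formula is trivial for $\zeta=1$. Otherwise, expand the Reshetikhin--Turaev invariant as a sum over labelings of the edges by the vectors $x^av_0$, with $v_0$ at both ends. Consider a crossing with incoming degrees $\ga_1,\ga_2$ and outgoing degrees $\ga_1',\ga_2'$. By Lemma \ref{lem:braiding} its weight is an entry of $C^{\pm1}$ times $q^{\pm(\la,\la)}$ times $q^{\varsigma(\ga'_1,\ga'_2)-\varsigma(\ga_1,\ga_2)}$.

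The product of these last factors is $1$. To see this, let a horizontal line meet the diagram in points with orientations $o_j=\pm1$ and degrees $\ga_j$, and consider
$$\sum_{j<j'}o_jo_{j'}\,\varsigma(\ga_j,\ga_{j'})+\tfrac12\sum_j\varsigma(\ga_j,\ga_j).$$
This vanishes at the bottom and at the top, and does not change at caps and cups. At a crossing, the first sum changes by the exponent in question. The changes of the second sum at the crossings cancel, because each arc leaves one crossing and enters one.

Next, $q^{(\sum\be^*,\al_i)}=q^{(\al_i^*,\al_i)}=1$, so the pivot acts in degree $\ga$ by $t^{-R/2}Q^{-(\rho,\ga)}$. The framed invariant is therefore $q^{\wri\cdot(\la,\la)}t^{-\rot\cdot R/2}\Tr\ov X$. Correcting by the twist gives the first formula.

At generic $q$ the pivot is $K_{2\rho}$ and the twist is $q^{(\la,\la+2\rho)}$. The same computation shows that $t^{-\kappa\rho}\ZZ(z)$ is the state sum for the Verma module, with each labeling weighted by $z$ to its total height. A long knot is a single strand. So each coefficient of $z$ is the coefficient of $v_0$ in $uv_0$, where $u$ is a finite expression in elements of $U_q(\g)$ and weight projections. It is therefore the same for the Verma module and for its finite-dimensional quotient.
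\end{proof}

By Lemma \ref{lem:semiclassical} and \eqref{eq:trivial}, the linear part of $X$ is $A_\be=A(T^{\be^*})$ for a single matrix $A(\tau)$ over $\Z[\tau^{\pm1}]$. The columns of $1-A(\tau)$ give the following relations between the edges. At a crossing of sign $\pm1$, with over-edges $o,o^+$ and under-edges $u,u^+$,
\begin{equation}\label{eq:Wirtinger}
o^+=o,\qquad u^+=\tau^{\pm1}u+(1-\tau^{\pm1})o .
\end{equation}
The two edges at a cap or cup are equal, and the edge leaving $*$ is zero.

\subsection{Seifert surface formula}
Draw a connected Seifert surface $S$ as a disk with $b$ flat bands that cross each other away from the disk. Put $*$ on the boundary of the disk, next to the unbounded region. We can have either side of $S$ facing up. Call the diagram \emph{clockwise} if $S$ lies to the right of its oriented boundary, and \emph{counterclockwise} otherwise.

\begin{proposition}\label{prop:Seifert}
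For a clockwise diagram, $\kappa=b$. After conjugation by scalings, $X$ has entries in $\Z[Q^{\pm1},T_1,\dots,T_n]$, and $1-A(\tau)$ presents the same $\Z[\tau]$-module as $V-\tau V^t$ or its transpose. For a counterclockwise diagram the same holds with $\kappa=-b$ and with all $T_i$ and $\tau$ inverted.
\end{proposition}

\begin{proof}
Consider a clockwise diagram. Each crossing of bands gives two positive and two negative crossings, so $\wri=0$. The boundary of the immersed surface has clockwise rotation number $\chi(S)=1-b$, and closing the tangle accounts for $1$. So $\rot=-b$.

A strand that passes under a band meets first a negative crossing and then a positive one. Conjugate by $\sca_T$ on the edges between them. The two operators become $(1\ot\sca_T)C^{-1}$ and $C(1\ot\sca_T^{-1})$. Both are polynomial in the $T_i$, since $U_1^{\pm1}$ never lowers the degree of the second factor. If $o_1,o_2$ are the two sides of the upper band, in the order met, the relations \eqref{eq:Wirtinger} become $u^+=u+(\tau-1)o_1$ and $u^{++}=u^++(1-\tau)o_2$. Thus
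$$u^{++}=u+(1-\tau)(o_2-o_1).$$

Orient the core of the $j$-th band and close it by a chord of the disk to a curve $a_j$. Let $f_j$ be the left side of the band minus its right side. When band $j$ passes under band $k$ from right to left, both of its sides change by $(1-\tau)f_k$. So $f_j$ is constant along the band. The total change of its left side is $(1-\tau)(Uf)_j$, where $U_{jk}$ is the signed number of such passages.

The relation at $*$ and the differences $f_j$ at the $2b$ feet express all the arcs of the disk in terms of $f$: the label increases by $f_k$ on crossing the $k$-th chord from right to left. One relation remains for each band. It says that the total change along $a_j$ vanishes, that is, $((1-\tau)U+I)f=0$, where $I_{jk}$ counts the crossings of the chords with the same signs. Up to a common sign, $U_{jk}$ and $U_{jk}+I_{jk}$ are the linking numbers with $a_k$ of the upper and lower push-offs of $a_j$. So $\pm U$ is a Seifert matrix, $U+I=U^t$, and the relations are $(U^t-\tau U)f=0$.

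In a counterclockwise diagram $\rot=b$ and the positive crossing comes first. Conjugating by $\sca_T^{-1}$ gives the operator $(\sca_T^{-1}\ot1)C$ and its inverse. They are polynomial in the $T_i^{-1}$, because $(\sca_T^{-1}\ot1)U_2(1\ot\sca_T)$ is polynomial in the $T_i^{-1}$ and triangular with invertible diagonal, up to the flip. The relations are those above with $\tau^{-1}$ in place of $\tau$.
\end{proof}

Conjugation changes none of $\ZZ$, $\delta_\zeta$ and $N_k$, so we let $X$ denote the conjugated operator. Over any field, the Smith form of $1-A$ at the origin has the same nonzero exponents as $S$. Moreover $D_\zeta=\pm t^{\kappa(R/2+\rho)}\delta_\zeta$, with a sign independent of $\zeta$.

\subsection{Proof of Theorem \ref{thm:orders}}
Suppose $\Delta_L\ne0$. Using any clockwise or counterclockwise diagram, set
$$\ADO_\zeta^{(k)}(L)=t^{\kappa R/2}N_k.$$
By Propositions \ref{prop:trace} and \ref{prop:state}, this lies in the stated module and equals $\ADO_\zeta(L)$ for $k=0$. Lemma \ref{lem:compare} becomes
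\begin{equation}\label{eq:compare}
D_\zeta^{-1}\sum_k\ADO^{(k)}_\zeta(L)\,(Q-\zeta)^k=D_\xi^{-1}\sum_k\ADO^{(k)}_\xi(L)\,(Q-\xi)^k .
\end{equation}

We first prove invariance. Suppose two diagrams of $L$ give the same terms of order less than $k$. Let $\xi=\zeta\omega$, where $\omega$ has large prime order $p$. Apply \eqref{eq:compare} with $Q=\xi$, modulo $(1-\omega)^{k+1}$. The right side is the link invariant $\ADO_\xi(L)/D_\xi$. For large $p$ the polynomials $D_\zeta$ and $D_\xi$ are not zero divisors. So the two values of $D_\zeta^{2k}\ADO^{(k)}_\zeta(L)$ agree modulo $1-\omega$. This holds for all large $p$, so they are equal.

For a knot, $A(1)$ is nilpotent. At $t_i=Q^{(\la,\al_i)}$ we have $T^{\be^*}\equiv1$ modulo $h$, so $\delta_\zeta\equiv1\equiv D_\zeta$, and the sign above is $+$. We may then set $z=1$ in Proposition \ref{prop:trace}, modulo each power of $h$. Together with Proposition \ref{prop:state} this proves (a).

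For (b), take a clockwise diagram, so that $P=\Z[T_1,\dots,T_n]$. The matrix $(1-A(\tau))^{-1}$ has a pole of order $m_1$ at $\tau=0$. Hence $G_\be$ has a pole of order at most $m_1\be_i^*$ at $T_i=0$. By Proposition \ref{prop:trace}, $N_k$ has a pole of order at most $2km_1\theta_i(\zeta)$ there. Since $\kappa=b$, this is the bound at $t_i=\infty$. A counterclockwise diagram gives the bound at $t_i=0$, and \eqref{eq:sum} gives the last inequality. \qed

\subsection{Proof of Theorem \ref{thm:Newton}}
The expansion at $\zeta$ only sees the largest exponent. To reach the others, we perturb $X$ so that each $m_j$ is replaced by $\min(m_j,M)$. The finite-dimensional trace is a polynomial in the perturbation, so the resulting estimate survives when the perturbation is removed.

Take a clockwise diagram. Then $\ADO_\xi(L)=t^{bR(\xi)/2}\Tr\ov X$ with $\Tr\ov X\in\Z[\xi][T_1,\dots,T_n]$. Put
$$\mu=\sum_j\min(m_j,M),\qquad\theta=\theta_i(\zeta).$$
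We will show that each term of $\Tr\ov X$, with coefficient $c$ and $T_i$-exponent $u$, satisfies
\begin{equation}\label{eq:goal}
u+2M\theta\,v(c)\ge\mu\,\bigl(R_i(\xi)-R_i(\zeta)\bigr).
\end{equation}
Since $u=\frac12bR_i(\xi)-e_i$, this is the bound on $e_i$. A counterclockwise diagram gives the bound on $-e_i$ in the same way. For $M=0$ there is nothing to prove, so let $M\ge1$.

\emph{Step 1: the perturbation.} Let $E'$ be a copy of $E$ and $\eta=(\eta_{ee'})$ a square matrix of new parameters. Define $X'$ on $B^{\ot E}\ot B^{\ot E'}$ as follows. First apply, in any order, the shear with parameter $\eta_{ee'}$ to each pair of factors $(e,e')\in E\times E'$. Then apply $a\ot a'\mapsto a'\ot Xa$. The operator $X'$ is semiclassical at $\zeta$ and at $\xi$, over $P=\Z[T_1,\dots,T_n,\eta]$. At either root, put $\tau=T^{\be^*}$. The linear part is
$$\begin{pmatrix}\tau^M\eta^{[\ell_\be]}&A(\tau)\\1&0\end{pmatrix},$$
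where $\eta^{[\ell_\be]}$ is the entrywise power. Elementary operations over $P$ reduce $1$ minus this matrix to the direct sum of an identity matrix and
$$H_\be=1-A(\tau)-\tau^M\eta^{[\ell_\be]}.$$
Let $F\in P[\xi]$ be the trace of $\ov{X'}$ at $\xi$. At $\eta=0$ it equals $\Tr\ov X$, so it suffices to prove \eqref{eq:goal} for the terms of $F$.

\emph{Step 2: a ring for the estimate.} Extend $v$ to rational functions of $\eta$ and of the $T_j$ with $j\ne i$, giving a polynomial the least valuation of its coefficients. Let $\OO$ be the valuation ring, with uniformizer $\pi=\xi-\zeta$. Fix a large integer $N$ and put $\Lambda=(\OO/\pi^N)((T_i))$. Let $\Gamma\subset\Lambda$ be the subring of series $\sum c_uT_i^u$ such that $u+2M\theta v(c_u)\ge0$ whenever $c_u\ne0$.

We claim that, at both $\zeta$ and $\xi$,
\begin{equation}\label{eq:claim}
\det H_\be\in\tau^\mu\,\Gamma^\times,\qquad\tau^MH_\be^{-1}\ \text{has entries in}\ \Gamma .
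\end{equation}
If $\be_i=0$, then $\tau$ is a unit of $\OO$. So is $\det H_\be$, as one sees from its part of top degree in $\eta$, and the claim follows.

Let $\be_i>0$, and let $\xi/\zeta$ have order $p^a$. Then $v(p)=p^{a-1}(p-1)\ge p^a/2$, while $\be_i^*\le p^a\theta$ at both roots. Hence $p\tau^{-M}$ is a nilpotent element of $\Gamma$. Diagonalize $1-A(\tau)$ over $\F_p[\tau]$ by elementary operations, and lift these to invertible matrices $P_1,P_2$ over $\Z[\tau]$. The diagonal entries vanish at $\tau=0$ to the orders $m_j$, where we pad the list of exponents with zeros. Divide the $j$-th row of $P_1H_\be P_2$ by $\tau^{\min(m_j,M)}$. The result has the form
$$H'+p\tau^{-M}H'',$$
with $H'$ and $H''$ over $\Z[\tau,\eta]$. Modulo $(p,\tau)$, each row of $H'$ with $m_j<M$ is a nonzero multiple of the $j$-th standard row. The other rows are, up to additive constants, those of $-P_1(0)\eta^{[\ell_\be]}P_2(0)$. The latter matrix takes arbitrary values over $\ov\F_p$, so $\det H'$ is nonzero modulo $(p,\tau)$. Thus $H'$ is invertible over $\OO[[T_i]]$, and $H'+p\tau^{-M}H''$ is invertible over $\Gamma$. This proves \eqref{eq:claim}.

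\emph{Step 3: conclusion.} Apply Lemma \ref{lem:compare} to $X'$, in $\Lambda$ and with $Q=\xi$. It gives
$$F=\frac{\delta_\xi}{\delta_\zeta}\sum_{k<N}\pi^kN^\zeta_k .$$
By \eqref{eq:claim} and Proposition \ref{prop:trace}, $N_k^\zeta\in T_i^{-2kM\theta}\Gamma$, so $\pi^kN_k^\zeta\in\Gamma$. By \eqref{eq:claim} again, $\delta_\xi/\delta_\zeta$ lies in $T_i^{\mu(R_i(\xi)-R_i(\zeta))}\Gamma$, and therefore so does $F$. This is \eqref{eq:goal} for all terms with $v(c)<N$, and $N$ is arbitrary. \qed

\section{Optimality of the bounds}\label{sec:sharp}

In this section $\g=\fsl_2$, except in the last subsection. If $\Delta_K=1$, all the invariants $\ADO^{(k)}_\zeta(K)$ are Laurent polynomials.

\subsection{Knots with trivial Alexander polynomial}
For such knots, the bounds at different roots of unity combine into one divisibility statement. Put
$$\Pi_N(Q)=\prod_{N/2<j\le N}(1-Q^j).$$
This polynomial vanishes to order $\lceil\frac12\lfloor N/\ell\rfloor\rceil$ at a root of unity of order $\ell$.

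\begin{proposition}\label{prop:factorial}
Let $K$ have $\Delta_K=1$ and a Seifert surface of genus $g\ge1$. Let $\OO_p$ be a completion of $\Z[\zeta]$ above a prime $p$, and let $f_e\in\OO_p[[Q-\zeta]]$ be the coefficient of $t^e$ in $\sum_k\ADO^{(k)}_\zeta(K)(Q-\zeta)^k$. Then $f_e$ is divisible by $\Pi_N$, where $N=\lceil|e|/g\rceil$. In particular, $\Pi_N(\zeta)$ divides the coefficient of $t^e$ in $\ADO_\zeta(K)$.
\end{proposition}

\begin{proof}
The roots of $\Pi_N$ in the open unit disk around $\zeta$ have the form $\xi=\zeta\omega$, with $\omega$ of $p$-power order. Apply \eqref{eq:compare} modulo all powers of $p$ and $Q-\xi$. It shows that the $k$-th Taylor coefficient of $f_e$ at $\xi$ is the coefficient of $t^e$ in $\ADO^{(k)}_\xi(K)$. If this is nonzero and $\xi$ has order $\ell$, Theorem \ref{thm:orders} gives $|e|\le g((2k+1)\ell-1)$, that is, $\lfloor N/\ell\rfloor\le2k$. So $f_e$ vanishes at $\xi$ at least to the order of $\Pi_N$, and Weierstrass division applies. The last assertion follows by setting $Q=\zeta$ in every completion.
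\end{proof}

\subsection{Leading coefficients}

\begin{lemma}\label{lem:leading}
Let $K$ have $\Delta_K=1$ and a Seifert surface whose only nonzero exponent over $\Q$ is $m$. If $2c$ is the coefficient of $t^{2m}$ in $\ADO_1^{(1)}(K)$, then the coefficient of $t^{2km}$ in $\ADO_1^{(k)}(K)$ is $\frac{(2k)!}{k!}c^k$. The same holds with $t^{-1}$ in place of $t$.
\end{lemma}

\begin{proof}
Take a clockwise diagram and $\zeta=1$, and use the notation of Proposition \ref{prop:trace} at $z=1$. Here $Y=x$, the substitution $\phi$ is linear, $Y(w)=Gw$, and $c_a$ is a scalar polynomial, homogeneous of degree $|a|$. Let $c_{a,k}$ be its coefficient of $h^k$. For vectors $\bu,\bv$ put
$$\ga_k=\sum_{|a|=2k}c_{a,k}(\bu)\,\bv^a/a!.$$
We claim that $\ga_k=\ga_1^k/k!$.

Let $W=(Y-\phi(\bu))/\ep$. By \eqref{eq:order}, the series $\sum_k\ga_k$ in $\bv$ is the value of $X(e^{\bv\cdot W})$ at $Y=\bu$, modulo $\ep$. In a lattice $\LL_{(y',y'')}$ for $B\ot B$, the two generators satisfy
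$$[W'',W']=x\ot x\equiv y'y''\pmod\ep,$$
and $\Delta$ sends the generator of $\LL_{y'+y''}$ to $W'+W''$. By the Campbell--Hausdorff formula, $U_1$ and $U_2$ therefore send $e^{\bv\cdot W}$ to $e^{\mathcal Q(\bv)}e^{\bv'\cdot W}$ modulo $\ep$, with $\mathcal Q$ quadratic and $\bv'$ linear in $\bv$. This property passes to their inverses, holds for scalings, and is preserved by compositions and tensor products. So it holds for $X$, which proves the claim for $T\ne0$. Being a polynomial identity, the claim also holds at $T=0$.

By hypothesis, $T^mG$ is regular at $T=0$ and its value there is a rank one matrix $\bu\bv^t$. By \eqref{eq:trace}, the coefficient of $T^{-2km}$ in $N_k$ is
$$\sum_{|a|=2k}[w^a]\;c_{a,k}(\bu)\,(\bv\cdot w)^{2k}=(2k)!\,\ga_k=\frac{(2k)!}{k!}\,\ga_1^k,$$
evaluated at $T=0$. A counterclockwise diagram gives the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
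We use three results of Ohtsuki on the reduced 2-loop polynomial $\hat\Theta$ \cite{O1,O2}.
\begin{itemize}
\item If $\Delta_K=1$, the first term $\ADO_1^{(1)}(K)$ of the loop expansion is $\pm(t-2+t^{-1})\hat\Theta_K(t)$.
\item If $\Delta_K=1$, passing to the $(m,1)$-cable replaces $t$ by $t^m$ in this polynomial \cite[Theorem 3.1]{O1}.
\item For the pretzel knot with odd parameters $a_1,a_2,a_3$, and $d=\frac14(a_1a_2+a_2a_3+a_3a_1+1)$, one has, up to the sign fixed by the mirror convention \cite[Section 3]{O2},
$$\hat\Theta=\tfrac1{16}\bigl((a_1+a_2+a_3)(4d+1)+a_1a_2a_3\bigr)\Bigl(-2-\tfrac{2d+1}3\,(t-2+t^{-1})\Bigr).$$
\end{itemize}
The pretzel knot $P(-3,5,7)$ has genus one, $\Delta=1$ and $\hat\Theta=\pm(2t+8+2t^{-1})$. Let $K_m$ be its $(m,1)$-cable. It has $\Delta=1$ and a Seifert surface of genus $m$, and $t^{\pm2m}$ have coefficient $\pm2$ in $\ADO_1^{(1)}(K_m)$. By Theorem \ref{thm:orders} and \eqref{eq:sum}, the only nonzero exponent of this surface over $\Q$ is $m$. So Lemma \ref{lem:leading} applies with $c=\pm1$. For $\zeta=1$ and $e=\pm2jm$ it gives
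$$f_e=\pm\frac{(2j)!}{j!}\,(Q-1)^j+\text{higher terms}.$$
Up to sign, $\Pi_{2j}$ has the same lowest term. By Proposition \ref{prop:factorial},
\begin{equation}\label{eq:unit}
f_{\pm2jm}/\Pi_{2j}\ \text{is a unit of}\ \Z_p[[Q-1]]\quad\text{for every prime }p.
\end{equation}

For (b), take $m=g$ and a root of unity of odd prime power order $\ell$. Choose $j$ with $2j=(2k+1)\ell-1$. By \eqref{eq:unit}, $f_{\pm2jg}$ vanishes at this root to order exactly $k$. So both $t^{g((2k+1)\ell-1)}$ and its inverse occur in the invariant of order $k$. This gives equality, and it also shows that $K_g$ has genus $g$.

For (a), let $\xi$ have odd prime order $p$. Let $\Upsilon_M(K)$ be the maximum of $e-2Mv(c)$ over the terms $ct^e$ of $\ADO_\xi(K)$. Theorem \ref{thm:Newton} gives
\begin{equation}\label{eq:upsilon}
\Upsilon_M(K)\le(p-1)\Bigl(g-\sum_j\min(m_j,M)\Bigr).
\end{equation}
By \eqref{eq:unit} with $j=0$ and $2j=p-1$, the constant term of $\ADO_\xi(K_m)$ has valuation $0$ and the coefficient of $t^{(p-1)m}$ has valuation $(p-1)/2$. So $\Upsilon_M(K_m)\ge(p-1)\max(m-M,0)$. The case $M=1$ of \eqref{eq:upsilon} now shows that there is only one nonzero exponent over $\F_p$, and it is $m$ by \eqref{eq:sum}. Hence \eqref{eq:upsilon} is an equality for $K_m$ and all $M$.

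For the trefoil all exponents vanish, and \eqref{eq:compare} gives $\ADO_\xi\equiv\Delta^{p-1}$ modulo $1-\xi$. So equality holds for it too. Finally, $\ADO_\xi$ is multiplicative under connected sum and $-\Upsilon_M$ is a valuation on polynomials. So both sides of \eqref{eq:upsilon} are additive under boundary connected sum of the surfaces. The sum of $K_{m_1},\dots,K_{m_\nu}$ and $g-\sum m_j$ trefoils is the required knot. \qed

\subsection{Computations}
Let $\g=\fsl_3$ and $\xi=-1$, so that $R_1(\xi)=2$, $\theta_1(1)=1$ and $v$ is the $2$-adic valuation. The invariant of the Conway knot is computed in \cite{Ha,LNV2}. It has constant term $649$ and contains the term $2t_1^6t_2^2$. From the degree, \eqref{eq:LNV} gives $g\ge3$.

Theorem \ref{thm:Newton} gives more. Apply it to the second term, for any Seifert surface and with $M=m_1$. Since $\sum m_j=g$, we get $6\le2m_1$. So every Seifert surface of the Conway knot, whatever its genus, has an exponent at least $3$ over $\F_2$. For a surface of genus $3$ there is equality for every $M$: the term $2t_1^6t_2^2$ gives it for $M\le3$, and the constant term for $M\ge3$.

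The higher terms can also recover a genus that is invisible to the ADO polynomial. For $\g=\fsl_2$ and $\zeta=-1$, the invariant $\ADO_\zeta$ is the Alexander polynomial, so \eqref{eq:LNV} says nothing about the knots $K_m$. By \eqref{eq:unit} with $p=2$ and $j=2k$, the monomials $t^{\pm4km}$ occur in $\ADO^{(k)}_{-1}(K_m)$. Theorem \ref{thm:orders} then gives $g\ge4km/(4k+1)$, which yields the exact genus as soon as $4k\ge m$.

\begin{thebibliography}{LNV3}
\bibitem[ADO]{ADO} Y. Akutsu, T. Deguchi and T. Ohtsuki, \emph{Invariants of colored links}, J. Knot Theory Ramifications 1 (1992).
\bibitem[BV]{BV} D. Bar-Natan and R. van der Veen, \emph{Perturbed Gaussian generating functions for universal knot invariants}, arXiv:2109.02057.
\bibitem[BKM]{BKM} J. Brundan, A. Kleshchev and P. McNamara, \emph{Homological properties of finite-type Khovanov--Lauda--Rouquier algebras}, Duke Math. J. 163 (2014).
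\bibitem[CM]{CM} T. Cochran and P. Melvin, \emph{Quantum cyclotomic orders of 3-manifolds}, Topology 40 (2001).
\bibitem[FZ]{FZ} H. Fang and T. Zhou, \emph{Nonsymmetric Newton interpolation and relative Habiro lifts of type-$A$ knot invariants}, arXiv:2611.35491.
\bibitem[GKa]{GKa} S. Garoufalidis and R. Kashaev, \emph{Multivariable knot polynomials from braided Hopf algebras with automorphisms}, arXiv:2311.11528.
\bibitem[GKr]{GKr} S. Garoufalidis and A. Kricker, \emph{A rational noncommutative invariant of boundary links}, Geom. Topol. 8 (2004).
\bibitem[GLN]{GLN} S. Garoufalidis and D. L\'opez Neumann, \emph{Genus bounds for knot polynomials of Lie superalgebras}, arXiv:2607.11735.
\bibitem[GT]{GT} S. Garoufalidis and P. Teichner, \emph{On knots with trivial Alexander polynomial}, J. Differential Geom. 67 (2004).
\bibitem[GW]{GW} S. Garoufalidis and C. Wheeler, \emph{A lift of the colored Jones polynomial of a knot}, arXiv:2603.01619.
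\bibitem[GP]{GP} N. Geer and B. Patureau-Mirand, \emph{The trace on projective representations of quantum groups}, Lett. Math. Phys. 108 (2018).
\bibitem[Ha]{Ha} M. Harper, \emph{A non-abelian generalization of the Alexander polynomial from quantum $\fsl_3$}, arXiv:2008.06983.
\bibitem[LNV1]{LNV1} D. L\'opez Neumann and R. van der Veen, \emph{Genus bounds for twisted quantum invariants}, arXiv:2211.15010.
\bibitem[LNV2]{LNV2} D. L\'opez Neumann and R. van der Veen, \emph{Genus bounds from unrolled quantum groups at roots of unity}, arXiv:2312.02070.
\bibitem[LNV3]{LNV3} D. L\'opez Neumann and R. van der Veen, \emph{Top coefficients of ADO invariants are Murasugi-sum multiplicative}, arXiv:2610.08638.
\bibitem[Lu]{Lu} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.
\bibitem[Ma]{Ma} B. Mazur, \emph{Frobenius and the Hodge filtration}, Bull. Amer. Math. Soc. 78 (1972).
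\bibitem[O1]{O1} T. Ohtsuki, \emph{A cabling formula for the 2-loop polynomial of knots}, Publ. Res. Inst. Math. Sci. 40 (2004).
\bibitem[O2]{O2} T. Ohtsuki, \emph{On the 2-loop polynomial of knots}, Geom. Topol. 11 (2007).
\bibitem[Ro]{Ro} L. Rozansky, \emph{The universal $R$-matrix, Burau representation, and the Melvin--Morton expansion of the colored Jones polynomial}, Adv. Math. 134 (1998).
\bibitem[Ru]{Ru} M. Rupert, \emph{Categories of weight modules for unrolled restricted quantum groups at roots of unity}, J. Pure Appl. Algebra 226 (2022).
\bibitem[Wi]{Wi} S. Willetts, \emph{A unification of the ADO and colored Jones polynomials of a knot}, Quantum Topol. 13 (2022).
\bibitem[Ya]{Ya} K. Yamaguchi, \emph{On the $n$-loop Kontsevich invariant of knots having the same Alexander polynomial}, arXiv:2410.20458.
\end{thebibliography}

\end{document}
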